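\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Kh}{K'_{\mathrm{hyp}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\grad}{grad}

\title[Hyperbolic structures on toric mirror complements]{Hyperbolic structures on toric mirror complements by a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The special hypergeometric system of a root system defines a projective structure on the complement of the toric mirror arrangement. A theorem of Shen says that this structure is complex hyperbolic for an explicit region of parameters. We give a short proof for the whole region, including the integrability of the system and the construction of the invariant Hermitian form. The main observation is that the norm of the evaluation map has no local minimum on a complex surface. This makes it unnecessary to compactify the torus or to tabulate the exponents at its boundary.
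\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is a family of complex hyperbolic structures on the complement $H^\circ$ of the mirrors in the adjoint torus of a root system. In type $A$ these structures belong to the theory of Deligne and Mostow \cite{DM}, which Couwenberg, Heckman and Looijenga extended to other projective arrangements \cite{CHL1}. The same three authors singled out a system of rank $n+1$ on $H^\circ$ inside the hypergeometric system of Heckman and Opdam \cite{HO}. They announced in \cite{CHL2} that it is integrable and has a Lorentzian invariant form in a certain parameter range, and they left open whether its projective evaluation map takes values in the corresponding ball. For the simply laced types this last property is stated without proof in \cite{HL}. Shen \cite{S1,S2} treated all types, and the result is the main theorem of \cite[\S3.5]{S2}. We reprove it here as Theorem \ref{thm:main}, starting from the differential equations and using no result of these papers. The list of ball quotients that \cite[\S4]{S2} goes on to draw up is not discussed.

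In Section \ref{sec:proj} we obtain the projective structure. Integrability is an identity for a commutator of two matrices. The poles of the commutator cancel by symmetry, so it is constant, and Schur's lemma shows that the constant has the required shape. This replaces the residue criterion on a compactification used in \cite{S2}. The identity is a WDVV equation, and the cancellation of poles is familiar in that setting; see \cite{MH,BG,AF}.

In Section \ref{sec:hyp} we show that the structure is hyperbolic. The invariant form is that of the reflection representation of \cite{CIK}, and its determinant is the one given in \cite{S2}; we derive both directly. What has to be proved is then the positivity of one real function $\phi_\kappa$, the norm of the evaluation map. The idea of doing so by deforming the parameter $\kappa$ is due to Couwenberg \cite{Cou} and is used in \cite{CHL1,S2}. In \cite{S2} the deformation takes place on complete curves in a toric compactification, so it depends on a normal form and on the exponents along the boundary. We work instead on a translate of a two-dimensional subtorus. There $\phi_\kappa$ has no local minimum, and the set $\{\phi_\kappa\le0\}$ is pseudoconcave in the classical sense of Hartogs. It follows that positivity on one compact real hypersurface spreads both outwards and inwards. At infinity we need only know that the solutions tend to zero, and where mirrors intersect we need nothing. Apart from the extra parameter in type $A$, the classification of root systems of rank greater than two enters only through the determinant.

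\section{Projective structures}\label{sec:proj}

We write the system in first order form in Section \ref{ss:system} and prove its integrability in Section \ref{ss:flat}.

\subsection{The system and its connection}\label{ss:system}

Let $R$ be a reduced irreducible root system in a Euclidean space $\af$ of dimension $n\ge2$. (For $n=1$ see Remark \ref{rem:one}.) We extend the inner product bilinearly to $\h=\af\oplus\ii\af$ and use it to identify $\h$ with its dual. Let $\Pi_\alpha$ be the orthogonal projection onto $\C\alpha$. The simple roots $\alpha_1,\dots,\alpha_n$ are numbered as in \cite{Bou}, and $W$, $Q^\vee$, $P^\vee$ are the Weyl group, the coroot lattice and the coweight lattice. A \emph{mirror} is a hyperplane $\alpha=2\pi\ii m$ with $\alpha\in R$, $m\in\mathbb Z$. The complement $\h^\circ$ of the mirrors covers $H^\circ=\h^\circ/2\pi\ii P^\vee$. The reflections in the mirrors generate $W_{\mathrm{aff}}=W\ltimes2\pi\ii Q^\vee$.

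The parameter $\kappa$ is a $W$-invariant function $\alpha\mapsto k_\alpha$. Put $k=k_{\alpha_1}$, and put $k'=k_{\alpha_n}$ in types $B,C,F,G$. In type $A_n$, where $\h\subset\C^{n+1}$ is the sum zero hyperplane, $\kappa$ includes a further number $k'$, and we define $b_u\in\operatorname{End}\h$ by
\[
(b_uv,w)=\tfrac12(n+1)k'\sum_l u_lv_lw_l .
\]
In the other types $b_u=0$. Thus $b_uv$ is the $b^\kappa(u,v)$ of \cite{S2}. Put
\[
N_u(z)=\sum_{\alpha>0}k_\alpha\,\alpha(u)\coth\frac{\alpha(z)}2\;\Pi_\alpha+b_u .
\]
The \emph{special hypergeometric system} is
\begin{equation}\label{eq:system}
\partial_u\partial_vf+\partial_{N_uv}f+a\cdot(u,v)f=0\qquad(u,v\in\h),
\end{equation}
where $a$ is a constant. It is invariant under $W\ltimes2\pi\ii P^\vee$. In terms of $Y=(f,\grad f)\in\C\oplus\h$ it reads
\begin{equation}\label{eq:first}
\partial_uY=M_uY,\qquad M_u(t,w)=\big((u,w),\,-N_uw-atu\big).
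\end{equation}
We have $\partial_uM_v=\partial_vM_u$, so this connection is flat exactly when the $M_u$ commute. Since $(N_uv,w)$ is symmetric in $u,v,w$, that condition is
\begin{equation}\label{eq:comm}
[N_u,N_v]w=a\big((v,w)u-(u,w)v\big).
\end{equation}

\subsection{Flatness}\label{ss:flat}

We use Steinberg's theorem that the $W$-module $\bigwedge^2\h$ is irreducible \cite[Theorem 9.13]{CIK}.

\begin{theorem}\label{thm:flat}
For every $\kappa$ there is exactly one $a$ for which \eqref{eq:first} is flat.
\end{theorem}

\begin{proof}
Let $z$ lie on a single mirror, with root $\alpha>0$, and let $N'$ be $N$ without the term of $\alpha$. Then
\[
[N_u,N_v]=k_\alpha\coth(\alpha/2)\,[\Pi_\alpha,N'_w]+[N'_u,N'_v],\qquad w=\alpha(u)v-\alpha(v)u .
\]
The reflection in the mirror preserves $N'$ and fixes $z$, and its linear part $1-2\Pi_\alpha$ fixes $w$. Hence $[\Pi_\alpha,N'_w(z)]=0$. So $[N_u,N_v]$ has no pole along any mirror and is entire. On a complex line with regular direction in $Q^\vee$ it is periodic and bounded at both ends, hence constant. Such directions span $\h$, so $[N_u,N_v]$ is constant.

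Consequently $u\wedge v\mapsto[N_u,N_v]$ is a $W$-equivariant map from $\bigwedge^2\h$ to $\mathfrak{so}(\h)\cong\bigwedge^2\h$. By Schur's lemma it is a scalar, which is \eqref{eq:comm}.
\end{proof}

From now on $a$ has this value. Every $1$-jet at a point of $\h^\circ$ then belongs to a unique local solution. A basis $f_0,\dots,f_n$ of solutions therefore gives a chart $[f_0:\dots:f_n]$ of a $W$-invariant projective structure on $H^\circ$, and a chart $(tf_0,\dots,tf_n)$ of an affine structure on $H^\circ\times\C^\times$.

For a Weyl chamber $C\subset\af$, let $N^C_u$ and $M^C_u$ be obtained by replacing each $\coth(\alpha/2)$ by the sign of $\alpha$ on $C$. These are limits of $N_u$ and $M_u$, so the $N^C_u$ satisfy \eqref{eq:comm} and the $M^C_u$ commute.

\begin{lemma}\label{lem:a}
If $b=0$ and all $k_\alpha>0$, then $a>0$. In type $A_n$ we have $a=\frac14(n+1)(k^2-k'^2)$.
\end{lemma}

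\begin{proof}
Average \eqref{eq:comm} over the positive chamber and its opposite; this removes the terms linear in $b$. For an orthonormal basis $(e_i)$, put $u=e_i$, $v=w=e_j$, pair with $e_i$ and sum. The invariant vector $\sum_i b_{e_i}e_i$ is zero, so
\[
n(n-1)a=\sum_{\alpha,\beta>0}k_\alpha k_\beta(\alpha,\beta)\sin^2\angle(\alpha,\beta)-\sum_{i,j}(b_{e_i}e_j,b_{e_i}e_j).
\]
Group the first sum by the plane spanned by $\alpha,\beta$. A plane of type $A_1^2$, $A_2$, $B_2$, $G_2$ with shortest root $\alpha$ contributes $|\alpha|^2$ times
\[
0,\qquad \tfrac34k_\alpha^2,\qquad 2kk',\qquad \tfrac34(k+k')(k+3k')
\]
respectively. This proves the first claim. In type $A_n$ there are $\binom{n+1}3$ planes of type $A_2$, and the second sum is $\frac14(n+1)n(n-1)k'^2$.
\end{proof}

Counting planes also recovers the other values of $a$ in \cite{S2}, though we shall not need them. For instance, the $1120$ planes of type $A_2$ in $E_8$ give $a=30k^2$.

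\section{Hyperbolic structures}\label{sec:hyp}

Section \ref{ss:res} contains two facts about residues. We construct the invariant form in Section \ref{ss:refl}, show in Section \ref{ss:ev} that the norm of the evaluation map vanishes at infinity, and prove its positivity in Section \ref{ss:ball}.

Let $K$ be the set of real parameters with $|k|,|k'|<\frac12$. Define $K'\subset K$ by $|k-k'|<\frac12$ in types $B,C,F$ and by $|k-k'|<\frac23$ in type $G$; otherwise $K'=K$. Shen's region $\Kh\subset K'$ is given by $0<k<\frac1{n-2}$ for $D_n$, by $0<k<\frac1{n-3}$ for $E_n$, and otherwise by $0<x<1$, $0<y<1$, where
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 &A_n&B_n&C_n&F_4&G_2\\ \hline
x&\frac{n+1}2(k+k')&(n-2)k+k'&(n-2)k+2k'&k+k'&\frac12(k+3k')\\
y&\frac{n+1}2(k-k')&2k&k&2k+k'&\frac12(k+k')
\end{array}
\]
It is convex, and it contains the parameters with $b=0$ and all $k_\alpha$ equal to a small positive number. In particular $\Kh\cup\{0\}$ is connected.

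\subsection{Residues}\label{ss:res}

\begin{lemma}\label{lem:mirror}
Let $z_0$ lie on a single mirror, with root $\alpha$, affine equation $\xi=0$ and reflection $s$. Near $z_0$ there is a basis of solutions
\[
\psi_0,\ \dots,\ \psi_{n-1},\ \xi^{1-2k_\alpha}\psi_n
\]
in which the $\psi_l$ are holomorphic, $s$-invariant and analytic in $\kappa\in K$. Moreover $\psi_n(z_0)=1$, and the restrictions of $\psi_0,\dots,\psi_{n-1}$ to the mirror have independent $1$-jets at $z_0$.
\end{lemma}

\begin{proof}
Use coordinates $(\xi,z')$, with $z'$ the orthogonal projection to the mirror, and extend $\Pi_\alpha$ by zero to $\C\oplus\h$. The polar part of \eqref{eq:first} is $E\,d\xi/\xi$ with $E=-2k_\alpha\Pi_\alpha$. Since $|2k_\alpha|<1$, the Frobenius method on the lines $z'=\text{const}$ gives a fundamental matrix $G_1\xi^E$, with $G_1$ holomorphic in $(\xi,z',\kappa)$ and equal to $1$ on the mirror. By flatness, the full system has a unique fundamental matrix $G_1\xi^EF(z')$ with $F(z_0)=1$. For $u$ parallel to the mirror,
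\[
\xi^E(\partial_uF)F^{-1}\xi^{-E}=G_1^{-1}(M_uG_1-\partial_uG_1)
\]
is holomorphic. So $(\partial_uF)F^{-1}$ commutes with $E$ and equals the right side. Hence $F$ commutes with $E$ and is analytic in $\kappa$.

We have found a unique fundamental matrix $G\xi^E$ with $G$ holomorphic and $G(z_0)=1$. By uniqueness $G(sz)$ is the conjugate of $G(z)$ by $1-2\Pi_\alpha$. The first component of $G\xi^Ee$ is therefore holomorphic and $s$-invariant, with jet $e$ at $z_0$, if $\Pi_\alpha e=0$. If $e=(0,\alpha)$, it is $\xi^{-2k_\alpha}$ times an anti-invariant holomorphic function, and its gradient is $\xi^{-2k_\alpha}(\alpha+o(1))$. After rescaling, this is the last basis element.
\end{proof}

The following quadratic equation was found in \cite[\S3.2]{S2} by computing the eigenvalues in each type. It is a formal consequence of flatness.

\begin{lemma}\label{lem:edge}
Let $\kappa$ be real and let $p$ span an edge of the closed chamber $\overline C$. Then $N^C_pp=\nu p$ for some $\nu$. The eigenvalues of $-M^C_p$ are the roots of $\lambda^2-\nu\lambda+a|p|^2$, and these roots are real.
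\end{lemma}

\begin{proof}
The real symmetric operator $L=N^C_p=\sum_{\alpha>0}k_\alpha|\alpha(p)|\Pi_\alpha+b_p$ commutes with the stabilizer of $p$ in $W$, whose fixed space is $\C p$. So $Lp=\nu p$. For $u\perp p$ and $v=w=p$, equation \eqref{eq:comm} becomes $\nu Lu-L^2u=a|p|^2u$. The quadratic thus annihilates $L|_{p^\perp}$, and so it has real roots. Finally $-M^C_p$ acts as $L$ on $0\oplus p^\perp$, and it acts on $\C\oplus\C p$ with trace $\nu$ and determinant $a|p|^2$.
\end{proof}

\subsection{The reflection representation}\label{ss:refl}

Let $\alpha_0$ be the lowest root and put $k_j=k_{\alpha_j}$. Put $\xi_0=1+\alpha_0/2\pi\ii$ and $\xi_j=\alpha_j/2\pi\ii$ for $j\ge1$. Let $s_j$ be the reflection in $\xi_j=0$, and $m_{ij}$ the order of $s_is_j$. The convex set
\[
U=\{z\in\h:\re\xi_j(z)>0\text{ for }j=0,\dots,n\}=\af+A
\]
is the tube over an alcove $A\subset\ii\af$. It meets no mirror, and its closure is a fundamental domain for $W_{\mathrm{aff}}$. Let $V$ be the space of solutions on $U$.

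Define $T_jf$ by continuing $f\in V$ to $s_jU$ through the half $\im\xi_j>0$ of their common wall and then composing with $s_j$. The other half of the wall gives $T_j^{-1}$. Any path in $\h^\circ$ can be moved off the intersections of walls, so the $T_j$ generate the monodromy group on $W_{\mathrm{aff}}\backslash\h^\circ$. They satisfy the braid relations. Indeed, near the face $\xi_i=\xi_j=0$ of $A$, both words of length $m_{ij}$ continue $f$ through the convex region $\im\xi_i>0$, $\im\xi_j>0$, which is free of mirrors there, and then compose with the longest element of $\langle s_i,s_j\rangle$.

Let $f_j\in V$ be the solution $\xi_j^{1-2k_j}\psi_n$ given by Lemma \ref{lem:mirror} at the barycentre of the $j$-th facet of $A$, with the principal branch of the power. By that lemma $T_j$ fixes a hyperplane and multiplies $f_j$ by $-e^{-2\pi\ii k_j}$. Write $c(t)=2\cos\pi t$. Then
\begin{equation}\label{eq:T}
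T_jf=f-e^{-\pi\ii k_j}\ell_j(f)f_j
\end{equation}
for a linear form $\ell_j$ with $\ell_j(f_j)=c(k_j)>0$. The numbers $h_{ij}=\ell_j(f_i)$ are analytic in $\kappa\in K$. At $\kappa=0$ the solutions are the affine functions, $f_j=\xi_j$, and $(h_{ij})$ is the affine Cartan matrix.

\begin{proposition}\label{prop:gram}
Let $i\ne j$. If $m_{ij}=2$ then $h_{ij}=0$, and otherwise
\begin{equation}\label{eq:prod}
h_{ij}h_{ji}=c(k_i-k_j)+c(2/m_{ij}).
\end{equation}
In type $A_n$ we have $h_{j+1,j}=\overline{h_{j,j+1}}=-e^{-\pi\ii k'}$, with indices modulo $n+1$.
\end{proposition}

\begin{proof}
By analyticity we may take $\kappa$ near $0$, so that $f_i,f_j$ span a plane. If $T_j$ commutes with $T_i$ it preserves $\C f_i$, whence $h_{ij}=0$. If $m_{ij}\ge3$, the plane is irreducible under $T_i,T_j$, so the central element $(T_iT_j)^{m_{ij}}$ acts on it as a scalar. On this plane $e^{\pi\ii(k_i+k_j)}T_iT_j$ has determinant $1$ and trace $h_{ij}h_{ji}-c(k_i-k_j)$. Its eigenvalues are $2m_{ij}$-th roots of unity, so the trace keeps the value $c(2/m_{ij})$ that it has at $\kappa=0$.

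In type $A_n$ let $\omega\in W\ltimes2\pi\ii P^\vee$ be the rotation of $A$ with $\xi_j\circ\omega=\xi_{j+1}$. Then $f_j\circ\omega=f_{j+1}$, so $h_{j+1,j}=-\sigma$ and $h_{j,j+1}=-\sigma^{-1}$ with $\sigma$ independent of $j$. If $k'=0$, the symmetries of $A$ that reverse the cycle also preserve the system, and then $\sigma^2=1$.

Let $-p$ be the first fundamental coweight, fix $\theta\in A$, and continue solutions along $\theta+tp$ from $t=1$ to $t=1+2\pi\ii$. The path crosses the walls $\re(\xi_1+\dots+\xi_j)=0$ for $j=1,\dots,n$ in turn, each with positive imaginary part, and $s_1\cdots s_n\omega$ is the translation by $2\pi\ii p$. So the monodromy is $f\mapsto(T_n\cdots T_1f)\circ\omega$. By \eqref{eq:T}, $T_2T_1f_2=e^{-\pi\ii k}\sigma f_1$, and $T_3,\dots,T_n$ fix $f_1$. Thus $e^{-\pi\ii k}\sigma$ is an eigenvalue of this monodromy.

On the other hand, in the variable $e^{-t}$ the system has a simple pole at $0$, so the monodromy has the eigenvalues of $\exp(2\pi\ii M^C_p)$, where $p\in\overline C$. On $p^\perp$ the operator $N^C_p$ is $\frac12(k+k')$. By Lemmas \ref{lem:a} and \ref{lem:edge} the other root is $\frac n2(k-k')$. By analyticity $\sigma$ is identically $e^{-\pi\ii k'}$ or identically $e^{\pi\ii k-\pi\ii n(k-k')}$. The case $k'=0$ excludes the latter.
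\end{proof}

On $K'$ the right side of \eqref{eq:prod} is positive. Outside type $A$ the affine diagram is a tree, so we can rescale the $f_j$, continuously in $\kappa\in K'$, to make $h_{ij}=h_{ji}\le0$ for $i\neq j$. We do so. Then in every type $h=(h_{ij})$ is a Hermitian matrix, namely the Gram matrix $h(\kappa)$ of \cite{S2}.

\begin{proposition}\label{prop:sign}
For $\kappa\in\Kh$ the $f_j$ are a basis of $V$, and $h(f_i,f_j)=h_{ij}$ defines a Hermitian form of signature $(n,1)$. Up to a real factor it is the only Hermitian form invariant under the monodromy on $W\backslash H^\circ$.
\end{proposition}

\begin{proof}
We first show that $\det h<0$. Let the name of a diagram stand for its determinant, and put $[m]=\sin(\pi mk)/\sin(\pi k)$. The determinant of a tree equals that of the tree without an edge $ij$, minus $h_{ij}^2$ times that of the tree without the nodes $i,j$. With $c(s)c(t)=c(s+t)+c(s-t)$, this gives $G_2=c(k+k')-1$ and, inductively,
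\[
A_m=[m+1],\qquad B_m=C_m=c((m-1)k+k'),\qquad D_m=c(k)\,c((m-1)k).
\]
One more application gives
\begin{align*}
\tilde B_n&=c(k)(B_n-B_{n-2}),& \tilde C_n&=c(k')C_n-c(k-k')C_{n-1},\\
\tilde F_4&=c(k')B_4-A_3,& \tilde G_2&=c(k')G_2-c(k),
\end{align*}
except that $\tilde B_2$ is $\tilde C_2$ with $k,k'$ exchanged. Each of these equals
\[
c(x+y)-c(x-y)=-4\sin\pi x\,\sin\pi y,
\]
and so does the circulant determinant $\tilde A_n=\prod_{j=0}^n\big(c(k)-c(k'+\frac{2j}{n+1})\big)$. The remaining ones are
\begin{align*}
\tilde D_n&=c(k)(D_n-D_{n-2})=[2]^2\big(c((n-1)k)-c((n-3)k)\big),\\
\tilde E_6&=A_2A_5-A_1A_2^2=[3]^2\big(c(3k)-c(k)\big),\\
\tilde E_7&=A_1A_7-A_3^2=[2][4]\big(c(4k)-c(2k)\big),\\
\tilde E_8&=A_1A_8-A_2A_5=[2][3]\big(c(6k)-c(4k)\big).
\end{align*}
These equal $-4\sin^2\pi k$ times $[2]^2[n-2]$ for $D_n$ and times $[2][3][n-3]$ for $E_n$. So $\det h<0$ on $\Kh$, and the $f_j$ are independent. At $\kappa=0$ the matrix $h$ is positive semidefinite of rank $n$. Hence the signature is $(n,1)$ at the points of $\Kh$ near $0$, and by connectedness on all of $\Kh$.

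We have $\ell_j=h(\cdot,f_j)$, so $T_j$ is a unitary reflection by \eqref{eq:T}. An operator commuting with all $T_j$ has every $f_j$ as an eigenvector, with equal eigenvalues at adjacent nodes, and so is scalar. Thus $h$ is the only form invariant under the $T_j$, up to a factor. The full monodromy group is generated by the $T_j$ and the finite stabilizer of $A$ in $W\ltimes2\pi\ii P^\vee$. The latter permutes the $T_j$ and so sends $h$ to $\pm h$. The signature excludes $-h$.
\end{proof}

\subsection{The norm of the evaluation map}\label{ss:ev}

Let $h^*$ be the adjugate matrix of $h$, and define on $U$
\[
\phi_\kappa=\sum_{i,j}h^*_{ij}\,\overline{f_i}\,f_j .
\]
For $\kappa\in\Kh$ we have $h^*=\det(h)h^{-1}$. So if $g_0,\dots,g_n$ is any $h$-orthogonal basis of $V$ with $g_0$ negative, then after rescaling it
\begin{equation}\label{eq:phi}
\phi_\kappa=|g_0|^2-|g_1|^2-\dots-|g_n|^2 .
\end{equation}
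The \emph{projective evaluation map} $\widehat{Pev}=[g_0:\dots:g_n]$ is defined on the covering $\widehat{W\backslash H^\circ}$ whose group is the projective monodromy group. The ball $\mathbb B^n\subset\mathbb P(V^*)$ is the set where the right side of \eqref{eq:phi} is positive.

Let $\h'$ be the open set of points lying on at most one mirror.

\begin{lemma}\label{lem:cont}
The function $\phi_0$ is a positive constant. For $\kappa\in\Kh$, the function $\phi_\kappa$ continues to a $W_{\mathrm{aff}}$-invariant function on $\h^\circ$. The resulting function of $(\kappa,z)$ extends continuously to $(\Kh\cup\{0\})\times\h'$.
\end{lemma}

\begin{proof}
At $\kappa=0$ we have $h^*_{ij}=d_id_j$, where $d$ is a real vector spanning the kernel of $h$. So $\phi_0=|\sum d_jf_j|^2$. The nonzero affine function $\sum d_jf_j$ is fixed by all $s_j$ and is therefore constant. The second claim is the invariance of $h$. Near a point of $\h'$ on a mirror, the continued $f_j$ are combinations of the basis in Lemma \ref{lem:mirror}, with coefficients continuous in $\kappa$. As $1-2k_\alpha>0$, the last claim follows.
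\end{proof}

Let $X\subset\h'$ be the $W_{\mathrm{aff}}$-invariant set of all $z$ such that $|\alpha(\re z)|<1$ for at most one positive root $\alpha$.

\begin{lemma}\label{lem:decay}
If $\kappa\in\Kh$, then $\phi_\kappa(z)\to0$ as $|\re z|\to\infty$ in $X$.
\end{lemma}

\begin{proof}
On $\Kh$ we have $a\ne0$, since otherwise the constant $1$ would be a solution fixed by all $T_j$, and so would lie in the kernel of $h$. The real roots in Lemma \ref{lem:edge} therefore never vanish on $\Kh$. When $b=0$ and all $k_\alpha>0$ they are positive, because then $\nu>0$ and $a>0$. So they are positive throughout $\Kh$. The $M^C_p$ for the edges of $\overline C$ commute, and it follows that for some $\delta>0$
\[
\|\exp M^C_v\|=O(e^{-\delta|v|})\qquad(v\in\overline C)
\]
for every chamber $C$.

Fix $f\in V$ and $\theta\in A$. On the ray $\theta+tv$, with $v\in\overline C$ a unit vector,
\[
\|M_v-M^C_v\|=O\Big(\sum_{\alpha>0}|\alpha(v)|e^{-t|\alpha(v)|}\Big).
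\]
The integral of this over $t\ge0$ is bounded independently of $v$. Variation of constants and Gronwall's inequality give $|Y(\theta+v)|=O(e^{-\delta|v|})$ for $v\in\af$.

Now let $z\in X\cap U$. Join $\theta+\re z$ to $z$ by a segment with parameter $t\in[0,1]$; its velocity $u\in\ii\af$ is bounded. Along it all terms of $M_u$ are uniformly bounded, except possibly that of one positive root $\alpha$. The affine function $\vartheta(t)=\im\alpha$ takes values in $(0,2\pi)$, and
\[
|\coth(\alpha/2)|\le\frac1{\sin(\vartheta/2)}\le\frac2\vartheta+\frac2{2\pi-\vartheta}.
\]
One of the last two denominators is at least its value at $t=0$, and the other is at least $(1-t)|\alpha(u)|$. Hence $\|M_u\|\le O(1)+\gamma/(1-t)$, where $\gamma=2\max|k_\alpha|<1$. So $|Y|=O((1-t)^{-\gamma}e^{-\delta|\re z|})$ on the segment, and integrating $\partial_uf$ gives $f(z)=O(e^{-\delta|\re z|})$. The lemma follows from \eqref{eq:phi}, continuity and invariance.
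\end{proof}

\subsection{The complex ball}\label{ss:ball}

Fix $z_0\in\h^\circ$. Choose a rank two sublattice $\Lambda\subset Q^\vee$ on which any two distinct positive roots are linearly independent. This only requires its two generators to avoid the zeros of finitely many nonzero polynomials. Each $\phi_\kappa$ descends to the surface
\[
S=(z_0+\C\Lambda)/2\pi\ii\Lambda\cong(\C^\times)^2,
\]
or more precisely to its part $S'$ coming from $\h'$. The part $S^\circ$ coming from $\h^\circ$ is dense in $S$. The function $\rho(z)=|\re z|^2$ is proper and strictly plurisubharmonic on $S$.

\begin{lemma}\label{lem:min}
For $\kappa\in\Kh$, the function $\phi_\kappa$ has no local minimum on $S'$.
\end{lemma}

\begin{proof}
Near $z\in S'$ write $\phi_\kappa$ as in \eqref{eq:phi}. If $z$ is on a mirror, we may take $g_0,\dots,g_{n-1}$ in the span of $\psi_0,\dots,\psi_{n-1}$ and $g_n$ proportional to $\xi^{1-2k_\alpha}\psi_n$. Indeed, the mirror is $W_{\mathrm{aff}}$-equivalent to some $\xi_j=0$ and meets $\h'$ in a connected set, so the half turn about it is conjugate to $T_j$ under monodromy. Its two eigenspaces are therefore orthogonal, and the one-dimensional one is positive.

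In either case $g_0$ is holomorphic near $z$. As $\dim S=2$, there is a nonconstant holomorphic disc in $S$, centred at $z$, on which $g_0$ is constant. If $\phi_\kappa$ had a local minimum at $z$, the subharmonic function $|g_1|^2+\dots+|g_n|^2$ on the disc would have a local maximum at the centre. It would be constant near the centre, and taking the Laplacian shows that every $g_l$ would be constant. This is impossible: $(g_0,\dots,g_n)$ is an immersion off the mirror, and by Lemma \ref{lem:mirror} so is its restriction to the mirror near $z$.
\end{proof}

\begin{lemma}\label{lem:hartogs}
Let $\kappa\in\Kh$. If $Z=\{z\in S^\circ:\phi_\kappa(z)\le0\}$ is relatively compact in $S$, then it is empty.
\end{lemma}

\begin{proof}
Otherwise $\chi=\rho+\sum_{\alpha>0}\log|e^\alpha-1|$, which tends to $-\infty$ at the mirrors, attains its maximum over $Z$ at some point $z$. As $\phi_\kappa(z)\le0$, there are constants $\lambda_1,\dots,\lambda_n$ with $\sum|\lambda_l|^2\le1$ and $g_0(z)=\sum\lambda_lg_l(z)$. Take a nonconstant holomorphic disc in $S^\circ$, centred at $z$, on which $g_0=\sum\lambda_lg_l$. By the Cauchy--Schwarz inequality it lies in $Z$. But $\chi$ is strictly plurisubharmonic on $S^\circ$, so its maximum over the disc cannot be attained at the centre.
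\end{proof}

\begin{theorem}\label{thm:main}
For every $\kappa\in\Kh$, the map $\widehat{Pev}$ sends $\widehat{W\backslash H^\circ}$ into $\mathbb B^n$. Thus the projective structure on $H^\circ$ is complex hyperbolic.
\end{theorem}

\begin{proof}
We have to show that $\phi_\kappa(z_0)>0$. By the choice of $\Lambda$, there is an $r>\min\rho$ such that all points of $S$ with $\rho\ge r$ come from $X$. The hypersurface $\Sigma=\{\rho=r\}$ is a compact subset of $S'$. By Lemma \ref{lem:cont},
\[
\mu(\kappa)=\min_\Sigma\phi_\kappa
\]
is continuous on the connected set $\Kh\cup\{0\}$, and $\mu(0)>0$.

Suppose that $\kappa\in\Kh$ and $\mu(\kappa)\ge0$. On $\{\rho>r\}$ the function $\phi_\kappa$ has nonnegative boundary values, tends to $0$ at infinity (Lemma \ref{lem:decay}) and has no local minimum (Lemma \ref{lem:min}). So it is positive there. Lemma \ref{lem:hartogs} now shows that $\phi_\kappa>0$ on all of $S^\circ$. Hence $\phi_\kappa\ge0$ on $S'$, and a zero would be a local minimum. In particular $\mu(\kappa)>0$.

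So $\mu$ never vanishes, and therefore it is positive on $\Kh$. By the preceding paragraph, $\phi_\kappa>0$ on $S^\circ$ for every $\kappa\in\Kh$.
\end{proof}

\begin{remark}\label{rem:one}
For $n=1$ flatness is no condition, and one takes $a=k^2/2$ with $|\alpha|^2=2$. On $W\backslash H^\circ$ the system is then Gauss's equation with exponent differences $\frac12-k,\frac12,0$. For $0<k<\frac12$ their sum is less than $1$. The statement is then Schwarz's classical theorem that a circular triangle with angle sum less than $\pi$ lies, with all its successive reflections, in a disc orthogonal to its sides; see \cite[\S\S2--4]{HL}.
\end{remark}

\begin{remark}
The region considered in \cite{CHL2} has no bound on $|k-k'|$, but the theorem needs one. Suppose \eqref{eq:prod} is negative, as it is for $B_3$ with $(k,k')=(\frac25,-\frac15)$. For any invariant form of signature $(n,1)$, the vectors $f_i$ and $f_j$ then have norms of opposite signs. The negative one can serve as $g_0$. It vanishes on its mirror while some other solution does not, so $\widehat{Pev}$ leaves the ball near that mirror.
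\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} M. Alkadhem and M. Feigin, \emph{Trigonometric $\vee$-systems and solutions of WDVV equations}, arXiv:2009.11682.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{BG} J. Bryan and A. Gholampour, \emph{Root systems and the quantum cohomology of ADE resolutions}, Algebra Number Theory \textbf{2} (2008), 369--390.

\bibitem{Cou} W. Couwenberg, \emph{Complex reflection groups and hypergeometric functions}, PhD thesis, Nijmegen, 1994.

\bibitem{CHL1} W. Couwenberg, G. Heckman and E. Looijenga, \emph{Geometric structures on the complement of a projective arrangement}, Publ. Math. IH\'ES \textbf{101} (2005), 69--161.

\bibitem{CHL2} W. Couwenberg, G. Heckman and E. Looijenga, \emph{On the geometry of the Calogero--Moser system}, Indag. Math. \textbf{16} (2005), 443--459.

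\bibitem{CIK} C. W. Curtis, N. Iwahori and R. Kilmoyer, \emph{Hecke algebras and characters of parabolic type of finite groups with $(B,N)$-pairs}, Publ. Math. IH\'ES \textbf{40} (1971), 81--116.

\bibitem{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

\bibitem{HL} G. Heckman and E. Looijenga, \emph{Hyperbolic structures and root systems}, arXiv:1003.5522.

\bibitem{HO} G. Heckman and E. Opdam, \emph{Root systems and hypergeometric functions I}, Compositio Math. \textbf{64} (1987), 329--352.

\bibitem{MH} R. Martini and L. K. Hoevenaars, \emph{Trigonometric solutions of the WDVV equations from root systems}, arXiv:math-ph/0302059.

\bibitem{S1} D. Shen, \emph{Hyperbolic structures on a toric arrangement complement}, PhD thesis, Utrecht, 2015.

\bibitem{S2} D. Shen, \emph{Geometric structures on the complement of a toric mirror arrangement}, arXiv:1808.10252.

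\end{thebibliography}

\end{document}
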